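\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{quest}{Question}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SL}{\mathcal{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Zr}{Z^{\rm rat}}
\DeclareMathOperator{\hair}{Hair}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{On families of knots separated by the Kontsevich integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a knot whose Alexander polynomial has enough roots in general position. We select $n$ bundles of strands of $K$ and tie them into a string link $L$, obtaining a knot $K(L)$. We prove that the colored HOMFLY polynomials of this single knot determine all the $\sll_N$ invariants of $L$, and in particular all its Milnor invariants. When $L$ runs through the pure braid group, the knots $K(L)$ therefore have linearly independent Kontsevich integrals. The proof reads the string link from the poles of the loop expansion.
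\end{abstract}

\section{Introduction and notations}

The text has four parts. This one fixes the conventions, defines the knots $K(L)$ and states the theorem. In the second, we express the first term of the loop expansion which sees a given invariant of $L$ as a Gaussian matrix integral. In the third, we show by taking residues at roots of the Alexander polynomial that this integral does not vanish. The last part concludes the proof and applies it to Milnor invariants and pure braids.

The main open question about the Kontsevich integral is whether it separates knots. It can be tested on explicit formulas, such as those of March\'e for torus knots \cite{mar}, but these are available for few knots. For pure braids the answer is positive, by theorems of Kohno \cite{koh} and Bar-Natan \cite{bnb}. Bar-Natan deduced that a pure braid is determined by the HOMFLY polynomials of all closures of all its cablings. The difficulty for knots is that one closure may lose most of this information. We show that there is a single way of closing up, the same for all braids on $n$ strands, which produces a knot and loses nothing. The argument applies to all string links, and it necessarily uses unbounded loop degree.

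We do not settle the general question. In particular, we say nothing about the detection of orientation, for which see \cite{kup}.

Stanford inserted pure braids in knots for the opposite purpose, namely to preserve invariants of low degree \cite{sta}. The operation we use is the infection by a string link of \cite{cft}. Our main tool is the surgery formula of Garoufalidis, Kricker and Rozansky \cite{gk,gr}. A relation between the 2-loop part and an equivariant Milnor number appears in \cite{mar2}.

\subsection{Normalizations of the Kontsevich integral}

Knots lie in $S^3$ and have framing $0$. We write $\B$ for the completed algebra of uni-trivalent diagrams and $\sigma$ for the inverse of the Poincar\'e--Birkhoff--Witt map, so that $\sigma Z(K)\in\B$ (see \cite{bn}).

String links have $n$ strands and even framings. Any two of them are thus related by crossing changes. Let $\SL_n$ be the $\Q$-vector space they generate, and let $F_d\subset\SL_n$ be spanned by the alternating sums over $d$ crossing changes. Let $\A_n$ be the completed space of diagrams on $n$ strands. By Kontsevich's theorem, $Z$ induces an isomorphism from $\SL_n/F_d$ to the quotient of $\A_n$ by the terms of degree at least $d$.

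Let $w_N$ be the weight system of $\sll_N$ with the trace form, where a diagram of degree $d$ receives a factor $\hbar^d$. It sends $\A_n$ to $U(\sll_N)^{\otimes n}[[\hbar]]$. It sends an element of $\B$ to a series whose coefficients are invariant polynomials in $x\in\sll_N$. We set
$$J_N(L)=w_NZ(L),\qquad J_N(K)=w_N\sigma Z(K).$$
The series $J_N(K)$, for $N\ge2$, carry the same information as the colored HOMFLY polynomials of $K$.

We use two facts from invariant theory \cite{pro}. Every conjugation invariant polynomial in several $N\times N$ matrices is a polynomial in traces of words. The traces of distinct cyclic words satisfy no polynomial relation of degree at most $N$ in the matrices. For traceless matrices, the same independence holds in each fixed degree for $N$ large, once the words of length one are omitted.

\subsection{Loop degree and rationality}

The \emph{Euler degree} of a diagram of $\B$ is the opposite of its Euler characteristic. For a connected diagram it is the loop degree minus one. A diagram with $k$ legs and Euler degree $e$ has degree $k+e$, so the Euler degree remains visible after applying $w_N$.

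Let $\Delta$ be the Alexander polynomial of $K$. The rationality theorem \cite{kri,gk} gives
$$\sigma Z(K)=\Omega_K\cdot\hair\Zr(K).$$
Here $\Omega_K$ is an exponential of wheels which depends only on $\Delta$. The series $\Zr(K)$ consists of trivalent graphs whose edges carry rational functions of $t$, and $\hair$ replaces $t$ by the exponential of a leg.

Two disjoint curves having linking number zero with $K$ lift to its infinite cyclic cover. The chosen lifts have an equivariant linking number $\lk\in\Delta(t)^{-1}\mathbb Z[t^{\pm1}]$. This is a Hermitian pairing, and modulo Laurent polynomials it is the Blanchfield pairing.

A Y-clasper in the complement of $K$ is \emph{null} if its leaves have linking number zero with $K$. Surgery on it preserves $\Delta$. We need the following result of \cite{gr,gk}; a more general version is in \cite{mou}.

\medskip
\noindent\textbf{Surgery formula.} \emph{Take $2d$ disjoint null Y-claspers, and a lift of each. Form the alternating sum of $\hair\Zr$ over the surgeries on all subfamilies. This sum has no term of Euler degree less than $d$. Up to a sign depending only on $d$, its part of Euler degree $d$ is $\hair$ of the complete contraction. This is the sum of all ways of gluing in pairs the legs of $2d$ tripods, each new edge carrying the equivariant linking number of the two leaves.}

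\subsection{The knots $K(L)$}

Let $\Sigma$ be the oriented surface obtained from a disk with $n$ holes $D_n$ by gluing a one-holed torus $T_i$ to the $i$-th hole. An embedding $\Sigma\subset S^3\setminus K$ is \emph{admissible} if:
\begin{itemize}
\item every closed curve on $\Sigma$ has linking number zero with $K$;
\item $D_n$ lies in an embedded disk $D\subset S^3$ with $\partial D=\partial\Sigma$.
\end{itemize}
The knot crosses $D$ in the $n$ holes of $D_n$. This defines $n$ bundles of strands, each with algebraic count zero.

Thicken $\Sigma$ to $\Sigma\times I$. Given a string link $L$, replace $D_n\times I$ by the exterior of $L$, using the framing to identify the boundaries. The ball $D\times I$ is replaced by a ball, so we obtain a knot $K(L)$ in $S^3$. It is the result of tying the bundles into $L$. We extend $L\mapsto K(L)$ linearly to $\SL_n$.

A set $S\subset\C^*$ of simple roots of $\Delta$ is \emph{free} if no product of two or more elements of $S$, with repetitions allowed, is a root of $\Delta$.

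\begin{thm}
Let $K$ be a knot whose Alexander polynomial has a free set of $4n^2$ simple roots. There is an admissible surface $\Sigma$ such that, for every $u\in\SL_n$,
$$J_N(K(u))=0\ \text{ for all }N\quad\Longleftrightarrow\quad J_N(u)=0\ \text{ for all }N.$$
In particular, $K(L)$ and $K(L')$ have the same colored HOMFLY polynomials if and only if $L$ and $L'$ have the same $\sll_N$ invariants for all $N$.
\end{thm}

\begin{rem}
The hypothesis holds if the roots of $\Delta$ are $\alpha_1^{\pm1},\dots,\alpha_g^{\pm1}$, with $g\ge4n^2$ and the $\alpha_j$ multiplicatively independent.

For an explicit example, take the connected sum of the twist knots with Alexander polynomials $-mt+(2m+1)-mt^{-1}$, for $M\le m<4M$. Its roots are $e^{\pm\theta_m}$, where $2\sinh(\theta_m/2)=m^{-1/2}$. Since $\sinh 2y\ge2\sinh y$ for $y\ge0$, we have $\theta_m\le\theta_M<2\theta_m$. Hence the $3M$ roots $e^{\theta_m}$ form a free set.
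\end{rem}

\section{Computation of the first loop term}

In this section $K$ is any knot and $\Sigma$ is any admissible surface. Let $a_i,b_i$ be a symplectic pair of simple curves on $T_i$, and write $c_1,\dots,c_{2n}$ for $a_1,b_1,\dots,a_n,b_n$. We fix one lift of $\Sigma\times I$ to the infinite cyclic cover and lift all curves inside it.

Let $\omega$ be the intersection form of $\Sigma$, with its sign chosen so that exchanging the heights $h<h'$ of $c_u$ and $c_v$ subtracts $\omega_{uv}$ from their linking number. Define a matrix $W$ of rational functions by
\begin{equation}\label{lk}
\lk(c_u\times h,\ c_v\times h')=W_{uv}(t)+\tfrac12\omega_{uv}\qquad(h<h').
\end{equation}
Then $W_{vu}(t)=W_{uv}(t^{-1})$.

Let $X^1,\dots,X^{2n}$ be $N\times N$ matrices of indeterminates, also written $A_1,B_1,\dots,A_n,B_n$. We use two operations on polynomials in their entries.

\begin{itemize}
\item The formal Gaussian integral $\E$ sends a monomial to the sum, over all pairings of its factors, of the products of
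$$\E(X^u_{pq}X^v_{rs})=\delta_{ps}\delta_{qr}\,W_{uv}(t_p/t_q).$$
Its values are rational functions of $t_1,\dots,t_N$.

\item The Moyal product $P*Q$ is the sum over all ways of pairing some factors of $P$ with some factors of $Q$. A pair $(X^u_{pq},X^v_{rs})$ is replaced by $\frac12\omega_{uv}\delta_{ps}\delta_{qr}$.
\end{itemize}

The commutator $[A_i,B_i]$ is the moment map for conjugation on pairs of matrices. Moreover, the Moyal commutator of two quadratic polynomials is their Poisson bracket. So, for one choice of sign, the formulas
$$\rho_i(\xi)=\pm\tr(\xi[A_i,B_i])$$
define $n$ commuting Lie homomorphisms on $\sll_N$. They extend to an algebra homomorphism $\rho$ from $U(\sll_N)^{\otimes n}$ to polynomials with the product $*$.

The rest of the section proves the following proposition.

\begin{prop}\label{first}
There is a continuous linear map $\kappa:\A_n\to\B$ such that $\sigma Z(K(L))=\Omega_K\cdot\kappa(Z(L))$, with the following properties.
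\begin{enumerate}
\item[(a)] If $w_N(z)=0$, then $w_N\kappa(z)=0$.
\item[(b)] If $z$ is homogeneous of degree $d$, then $\kappa(z)$ has no term of Euler degree less than $d$. The image under $w_N$ of its part of Euler degree $d$ is
$$\pm\,\E\big(\rho(w_Nz)\big),$$
where we set $\hbar=1$, $x={\rm diag}(x_1,\dots,x_N)$ and $t_p=e^{x_p}$.
\end{enumerate}
\end{prop}

\subsection{Step 1: from crossing changes to null claspers}

A crossing change between the strands $i$ and $j$ of $L$, where possibly $i=j$, is a surgery on a basic clasper whose two leaves are meridians of these strands \cite{hab}. View this clasper in the exterior of $L$, hence in the complement of $K(L)$. Up to a collar, its leaves bound the surfaces $T_i\times h$ and $T_j\times h'$, and these surfaces induce their framings.

By move 10 of \cite[Proposition 2.7]{hab}, a leaf bounding a surface of genus one can be replaced by a node with two leaves, which run along a symplectic pair of curves of the surface. We obtain an H-shaped clasper with leaves $a_i,b_i,a_j,b_j$. Cut its middle edge by a small Hopf link. This gives two null Y-claspers. Surgery on only one of them is trivial, since its small leaf then bounds a free disk.

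Different crossings use different heights, so their claspers are disjoint. An alternating sum over $d$ crossing changes of $L$ thus becomes, up to the sign $(-1)^d$, an alternating sum over $2d$ null Y-claspers. In particular $\Omega_{K(L)}=\Omega_K$ for all $L$. By the surgery formula, the linear map
$$H(u)=\Omega_K^{-1}\,\sigma Z(K(u))$$
sends $F_d$ to series of Euler degree at least $d$.

\subsection{Step 2: the map $\kappa$}

A diagram of Euler degree at least $d$ has degree at least $d$. By Kontsevich's theorem, there is therefore a unique continuous linear map $\kappa$ with $H=\kappa\circ Z$. It sends elements of degree at least $d$ to series of Euler degree at least $d$.

There is another description of this map. The knot $K(L)$ is the union of a fixed tangle and a cable of $L$. By the cabling formula \cite{lm}, $Z(K(L))$ is obtained from $Z(L)$ by doubling, reversing or deleting strands, and then gluing to a fixed series of diagrams. No framing correction is needed, since each bundle has algebraic count zero. These operations are linear and continuous. By uniqueness, after applying $\sigma$ they compute $\Omega_K\cdot\kappa(z)$ for every $z\in\A_n$.

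Under $w_N$, the operations on strands become the coproduct, the antipode and the counit of $U(\sll_N)$. This proves (a).

\subsection{Step 3: the complete contraction}

It suffices to prove (b) when $z$ is a chord diagram with $d$ chords, with a sign depending only on $d$. Place the ends of its chords at distinct heights. Attach to the trivial string link one basic clasper for each chord, with its leaves at these heights and its edge in $D_n\times I$. Twist the edges so that every clasper performs a positive crossing change.

The resulting alternating sum $u\in F_d$ has $Z(u)=z$ modulo higher degree. Hence $\kappa(z)$ and $H(u)$ have the same part of Euler degree $d$. By Step 1, this part is a complete contraction of claspers lying in $\Sigma\times I$.

A small leaf links only its Hopf partner, so these two must be glued together. What remains is one H-shaped tree for each chord. A chord joining the strands $i$ and $j$ gives a tree of weight
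$$\varepsilon\tr\big([A_i,B_i][A_j,B_j]\big)=\varepsilon\sum_k\rho_i(e_k)\rho_j(e^k),$$
where $(e_k)$ and $(e^k)$ are dual bases of $\sll_N$. The sign $\varepsilon$ is the same for all chords, since they all come from the same oriented local model.

We may compute the contraction in $\gl_N$, because the identity matrix is killed at every trivalent vertex. After $\hair$, a function $f(t)$ on an edge becomes the operator $f(e^{{\rm ad}\,x})$. It multiplies the elementary matrix $E_{pq}$ by $f(t_p/t_q)$.

By \eqref{lk}, each glued pair of legs contributes a $W$ term and an $\omega$ term. If both legs belong to the same end of a chord, the $\omega$ term is zero, since $\sum_{p,q}[E_{pq},E_{qp}]=0$. Summing the other $\omega$ terms forms the Moyal product of the $2d$ factors $\rho_i(e_k)$ and $\rho_j(e^k)$, in the order of their heights. After summing over the bases, this product is $\rho(w_Nz)$. The remaining legs are paired by $W$, which is the operation $\E$. This proves (b). \qed

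\section{Residues}

\subsection{Choice of the surface}

From now on $S$ is a free set of $4n^2$ simple roots of $\Delta$. For $\alpha\in S$, the matrix $W$ has at most a simple pole at $\alpha$. Let $R^\alpha$ be its residue.

\begin{lem}\label{span}
There is an admissible surface for which the matrices $R^\alpha$, $\alpha\in S$, form a basis of the space of $2n\times2n$ matrices.
\end{lem}

\begin{proof}
Let $G$ be the knot group and $M=G'/G''$ the Alexander module. The residues depend only on the classes $m_1,\dots,m_{2n}\in M$ of the lifted curves. The Blanchfield pairing is non-degenerate and $\alpha$ is a simple root. Hence
$$R^\alpha_{uv}=\ell_\alpha(m_u)\,\ell'_\alpha(m_v),$$
where $\ell_\alpha$ and $\ell'_\alpha$ are non-zero linear forms on $M\otimes\C$. They are eigenvectors of $t$, with the two eigenvalues $\alpha^{\pm1}$.

The sets $S$ and $S^{-1}$ are disjoint: otherwise $\alpha\cdot\alpha^{-1}\cdot\alpha$ would contradict freeness. So the $8n^2$ forms $\ell_\alpha,\ell'_\alpha$ are linearly independent. We can therefore choose $m_u\in M\otimes\C$ for which the $R^\alpha$ are the elementary matrices. Being a basis is a Zariski open condition, and $M^{2n}$ is Zariski dense in $(M\otimes\C)^{2n}$. Thus the condition is met by some $m_u\in M$. Lift these to elements $g_u\in G'$.

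Start with a standard copy of $\Sigma$ and $D$ in a ball disjoint from $K$. Regard $\Sigma$ as a disk with $2n$ thin bands, whose cores are the curves $c_u$. Push a band along an arc and across $K$. This multiplies the class of its core in $G$ by a conjugate of a meridian or of its inverse, and any conjugate can be obtained. These conjugates generate $G$, so finitely many moves make the cores represent the $g_u$. Each move is an isotopy in $S^3$, which carries the disk $D$ along. The final surface is admissible because the $g_u$ lie in $G'$.
\end{proof}

We fix such a surface.

\subsection{Chains of poles}

\begin{prop}\label{res}
Let $P$ be a polynomial of degree $2m$ in the entries of the $X^u$. Suppose that its part of degree $2m$ is a polynomial in traces of words of even length. If $N\ge2m$, then $\E(P)\ne0$.
\end{prop}

\begin{proof}
The case $m=0$ is clear. Otherwise, write the top part of $P$ as a combination of distinct products of traces of non-empty cyclic words of even length. Let $r$ be the largest number of traces in one product. Choose a product with $r$ traces, of lengths $2m_1,\dots,2m_r$. The sum of all terms with these lengths has the form
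$$\sum_{u}c(u)\prod_{k=1}^r\tr\big(X^{u_{k,1}}\cdots X^{u_{k,2m_k}}\big).$$
We take the non-zero tensor $c$ invariant under the rotations of each block and the permutations of blocks of equal length.

Since $m+r\le N$, we can choose disjoint intervals $I_1,\dots,I_r$ in $\{1,\dots,N\}$ with $|I_k|=m_k+1$. An \emph{edge} is a pair $\{p,p+1\}$ contained in one interval. There are $m$ edges. Choose an element $\alpha_p\in S$ for each edge, and put
$$s_p=t_p/t_{p+1}-\alpha_p.$$

Consider a generic point of the locus where all the $s_p$ vanish. If $p$ and $q$ are in the same interval and $q\ge p+2$, then $t_p/t_q$ is a product of at least two elements of $S$. Neither it nor its inverse is a root of $\Delta$. If $p\ne q$ are not in a common interval, their ratio is generic. Finally, $\Delta(1)\neq0$. So $W(t_p/t_q)$ is regular at our point unless $\{p,q\}$ is an edge.

Complete the $s_p$ to a system of local coordinates. We compute the coefficient of $\prod_p s_p^{-1}$ in the Laurent expansion of $\E(P)$. A term of $\E(P)$ is a product of at most $m$ factors $W(t_p/t_q)$. It contributes only if every edge occurs among these factors. It must therefore come from the top part of $P$ and use each edge exactly once.

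Expand a trace as a sum over closed walks on $\{1,\dots,N\}$, the entry $X^u_{pq}$ being a step from $p$ to $q$. In a contributing term, the walks together traverse each edge once in each direction, and they make no other step. The pairing is then forced. Each interval needs at least one walk, and there are at most $r$ walks. So each interval carries exactly one walk. Up to its starting point, this walk goes from one end of the interval to the other and back.

It follows that only the lengths $2m_1,\dots,2m_r$ contribute. The coefficient is a positive integer multiple of
\begin{equation}\label{rainbow}
\sum_u c(u)\prod_{k=1}^r\prod_{j=1}^{m_k}R^{\alpha_{k,j}}_{u_{k,j},\,u_{k,2m_k+1-j}},
\end{equation}
where $\alpha_{k,j}$ is the root chosen for the $j$-th edge of $I_k$.

These $m$ roots can be chosen independently in $S$. By Lemma \ref{span}, the tensor products of $m$ matrices $R^\alpha$ span the space of all tensors with $2m$ indices. Since $c\ne0$, some choice makes \eqref{rainbow} non-zero.
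\end{proof}

The proof needs arbitrarily long chains of poles which never return to their starting point. Roots of unity do not provide them.

\begin{quest}
Does the theorem remain true when $K$ is a torus knot, or the unknot?
\end{quest}

\section{Separation}

\subsection{Proof of the theorem}

If $J_N(u)=0$, then $J_N(K(u))=0$ by Proposition \ref{first}(a).

Conversely, suppose that $J_N(u)\ne0$ for some $N$. Write $Z(u)=\sum z_d$ according to the degree. Let $d$ be the least degree such that $w_N(z_d)\ne0$ for some $N$. Set $\hbar=1$ and $P_N=\rho(w_Nz_d)$.

Suppose that $w_Nz_d\neq0$, and let $f$ be its leading Poincar\'e--Birkhoff--Witt symbol. It is a non-zero invariant polynomial on $\sll_N^{\,n}$. Every traceless complex matrix is a commutator, so
$$f\big([A_1,B_1],\dots,[A_n,B_n]\big)\ne0.$$
Up to sign, this is the top part of $P_N$. Thus $P_N\neq0$, its degree is even and at most $4d$, and its top part is a polynomial in traces of words of even length.

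We must check that $N$ can be taken large. By Step 3, $P_N$ is computed from products of $d$ traces by at most $2d$ contractions. Each contraction joins two traces or splits one, and an empty trace equals $N$. So $P_N$ is the evaluation of a formal polynomial in cyclic words, whose coefficients are polynomials in $N$ of degree at most $3d$. This formal polynomial is non-zero, since one of its evaluations is. By the independence of traces, $P_N\ne0$ for all $N\ge4d$, with at most $3d$ exceptions.

Fix such an $N$. Proposition \ref{res} gives $\E(P_N)\ne0$. This rational function depends only on the ratios $t_p/t_q$, so its expansion at $t_p=e^{x_p}$, with $x$ traceless, is non-zero.

Now consider the part of Euler degree $d$ of $w_N\kappa(Z(u))$. The terms $z_e$ with $e<d$ contribute nothing, by Proposition \ref{first}(a). Those with $e>d$ contribute nothing, by Proposition \ref{first}(b). This part is therefore $\pm\E(P_N)$. Since $w_N\Omega_K$ is invertible, we conclude that $J_N(K(u))\ne0$. \qed

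\medskip
The proof also bounds the degree of the invariant which is needed.

\begin{cor}
There is a constant $C$, depending only on $K$ and $\Sigma$, with the following property. If some $J_N$ distinguishes $L$ from $L'$ in degree $d\ge1$, then a Vassiliev invariant of degree at most $Cd^3$ distinguishes $K(L)$ from $K(L')$.
\end{cor}

\begin{proof}
We may assume $d$ minimal, and take $N\le7d$ in the proof above. Multiply $\E(P_N)$ by $\prod_{p<q}\Delta(t_p/t_q)^{2d}$ and by a suitable monomial. This gives a non-zero polynomial of degree $O(d^3)$. Its order of vanishing at $(1,\dots,1)$ is at most its degree. So the two Kontsevich integrals differ in a term of Euler degree $d$ with $O(d^3)$ legs.
\end{proof}

\subsection{Application to Milnor invariants and pure braids}

\begin{cor}\label{milnor}
Let $L_1,\dots,L_r$ be string links, no two of which have all the same Milnor invariants. Then the Kontsevich integrals of the knots $K(L_j)$ are linearly independent. They remain so after applying the family of weight systems $(w_N)_{N\ge2}$.
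\end{cor}

\begin{proof}
By the theorem, it suffices to show that a relation $\sum_j\lambda_jJ_N(L_j)=0$, valid for all $N$, is trivial.

The series $\sigma Z(L_j)$ is the exponential of a series of connected diagrams with legs colored by $1,\dots,n$. Evaluate these on traceless matrices $y_1,\dots,y_n$. For all $N$ at once, the result is represented by an element $Q_j$ of the integral domain
$$\mathcal R=\Q[N][\text{cyclic words of length}\ge2\text{ in }y_1,\dots,y_n][[\hbar]].$$
By the independence of traces, $\sum_j\lambda_je^{Q_j}=0$ in $\mathcal R$.

Define the \emph{excess} of a monomial as its degree in the $y_i$ minus its degree in $\hbar$. A connected diagram with $l$ loops has excess $1-l$. So $Q_j$ has excess at most $1$, and its part $\tau_j$ of excess $1$ comes from trees.

Trees embed in cyclic words. Indeed, the cyclic derivative of the image of a tree is the sum of the Lie words obtained by rooting it at each leg. Forgetting the root gives back the tree, multiplied by its number of legs. Moreover, by Habegger and Masbaum \cite{hm}, the tree part of the Kontsevich integral of a string link determines its Milnor invariants. Hence the $\tau_j$ are pairwise distinct.

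Let $\partial$ be the derivation of $\mathcal R$ which multiplies a monomial by its excess. By induction on $k$,
$$\partial^ke^{Q_j}=\big(\tau_j^k+\text{terms of excess}<k\big)\,e^{Q_j}.$$
Apply $\partial^k$ to the relation, for $0\le k<r$. We obtain a linear system in the unknowns $\lambda_je^{Q_j}$. The part of highest excess of its determinant is $\prod_{i<j}(\tau_j-\tau_i)$, which is non-zero. So all the $\lambda_j$ vanish.
\end{proof}

By Artin's theorem, a pure braid is determined by its action on the free group. This group is residually nilpotent, so the braid is determined by its Milnor invariants. Giving pure braids the zero framing, we obtain the result announced in the introduction.

\begin{cor}
The map $\beta\mapsto Z(K(\beta))$ extends to an injective linear map on the group algebra $\Q[P_n]$ of the pure braid group. In particular, the knots $K(\beta)$ are pairwise distinguished by Vassiliev invariants, and already by colored HOMFLY polynomials.
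\end{cor}

\begin{rem}
No bounded loop degree is enough when $n\ge3$. If $\beta\ne1$ lies in the $d$-th term of the lower central series of $P_n$, then $\beta-1\in F_d$. By Step 1, the Kontsevich integrals of $K(\beta)$ and $K$ agree up to loop degree $d$.
\end{rem}

\begin{quest}
Does $\Zr(K(L))$ determine the whole of $Z(L)$, including the part which no $\sll_N$ detects?
\end{quest}

\end{document}
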